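\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\argmax}{\operatorname*{argmax}}

\begin{document}

\title[]{Optimal triangles and averages of the sawtooth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice points, shape optimization, sawtooth function, Dirichlet approximation.}
\subjclass[2020]{11P21 (primary) and 11J71, 52C05 (secondary)}

\begin{abstract}
Marshall and Steinerberger showed that the right triangles of a given area that
contain the most points of $\mathbb{Z}_{>0}^2$ have no limiting shape: infinitely
many rational slopes are optimal for arbitrarily large areas. We give a short
proof whose only outside ingredient is Dirichlet's approximation theorem. It also
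identifies such slopes: every $(n+1)/n$ is optimal for arbitrarily large areas.
Their theorems on dilations of a fixed triangle and on bad areas follow in a few
more lines.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
Antunes \& Freitas \cite{AF} discovered that the rectangle of unit area with the
smallest $k$-th Dirichlet eigenvalue approaches the square as $k \to \infty$.
This is a statement about lattice points: if a large disk centered at the origin
is stretched along the axes, with its area fixed, so as to cover as many points
of $\mathbb{Z}_{>0}^2$ as possible, then it remains nearly round. Laugesen \& Liu
\cite{LL} and Ariturk \& Laugesen \cite{AL} found the same behavior under broad
classes of concave and convex curves. For a straight line, however, computations
led Laugesen \& Liu to predict infinitely many limit shapes. Their prediction was
correct.

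\begin{theorem}[Marshall \& Steinerberger, \cite{MS}]
Consider the triangles with vertices $(0,0)$, $(x,0)$, $(0,y)$. There are
infinitely many rational values of $y/x$, each of which, for an unbounded set of
areas, maximizes the number of enclosed points of $\mathbb{Z}_{>0}^2$ among all
such triangles of that area.
\end{theorem}

Smoothing the count destroys the effect. Larson \cite{Larson} proved that the
maximizers of Riesz means of any positive order tend to the isosceles triangle,
and Leng, Lu, Tong \& Zhu \cite{LLTZ} treat first-order Riesz means in every
dimension. For the count itself we know of no proof besides the original one.
This paper gives a simpler proof, with a more explicit conclusion.

\subsection{The old argument and the new one}
The proof in \cite{MS} applies Pick's theorem to the convex hull of the enclosed
points. It shows in turn that a successful triangle has many lattice points on
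the boundary of this hull, that the hull therefore has a long edge of simple
rational slope, and that tilting a poor rational slope gains little. The theorem
of Besicovitch on the linear independence of square roots and Kronecker's density
theorem then supply areas at which most rivals are poor, and an optimal slope is
obtained by pigeonholing among the survivors.

We keep the plan of \cite{MS} of choosing an area that suits one slope and
handicaps its rivals, and we change both halves of its execution. The study of
convex hulls is replaced by one formula, obtained by counting column by column,
that expresses the count for every slope through an average of the sawtooth
function. The areas are chosen by stepping back a fixed small distance from an
approximate common period of the rivals. Such periods exist by the pigeonhole
principle, whatever relations hold between the square roots involved, so the
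theorems of Besicovitch and Kronecker are not needed. The final comparison
is the inequality of arithmetic and geometric means.

Counting points in a right triangle by a sawtooth sum, and estimating the sum by
approximating the slope with a fraction, is classical and goes back at least to
Hardy \& Littlewood \cite{HL} and Ostrowski \cite{Ostrowski}; see also Kunik
\cite{Kunik} for the scaling behavior of such sums near a fraction. What we add
is a form of this estimate suited to triangles of fixed area (Lemma
\ref{lem:count}), an inequality for the averages (Lemma \ref{lem:window}), and
the choice of areas.

\section{Main Results}
\subsection{Fixed slopes}
For $\alpha, \beta > 0$ put $x = \alpha/\sqrt{\beta}$ and $y = \alpha\sqrt{\beta}$.
The triangle with legs $x$ and $y$ has area $\alpha^2/2$ and, in the terminology
of \cite{MS}, slope $\beta$. We write
$$
N_\beta(\alpha) = \#\left\{ (k,m) \in \mathbb{Z}_{>0}^2 : m \le y - \beta k \right\}
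\qquad \text{and} \qquad
E_\beta(\alpha) = \frac{N_\beta(\alpha) - \alpha^2/2}{\alpha}.
$$
Exchanging the axes shows that $N_\beta = N_{1/\beta}$. The two sets studied in
\cite{MS} are
$$
\Lambda = \Big\{ \beta \in \mathbb{Q}_{>0} : \limsup_{\alpha \to \infty} E_\beta(\alpha) > -1 \Big\}
\qquad \text{and} \qquad
S = \bigcap_{r > 0} \bigcup_{\alpha > r} \argmax_{\beta > 0} N_\beta(\alpha).
$$
We prove all three theorems of that paper and keep their numbering.

\begin{thm}[\cite{MS}] \label{thm:fixed}
\leavevmode
\begin{enumerate}
\item[(a)] As $\alpha \to \infty$, the function $E_\beta(\alpha)$ converges
precisely when $\beta$ is irrational, and its limit is then less than $-1$.
\item[(b)] $\Lambda$ is an infinite subset of $[1/3,3]$ whose only accumulation
point is $1$ and whose upper Minkowski dimension is at most $3/4$.
\item[(c)] Given a finite nonempty set $\Gamma \subset \Lambda$, some
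$\beta \in \Lambda \setminus \Gamma$ satisfies
$$
\limsup_{\alpha \to \infty} \Big( N_\beta(\alpha) - \max_{\gamma \in \Gamma} N_\gamma(\alpha) \Big) > 0.
$$
\end{enumerate}
\end{thm}

\subsection{Optimal slopes}
The main result of \cite{MS} is that $\Lambda \cap S$ is infinite. Up to
reciprocals, the elements identified there are $1$ and $3/2$. We obtain an
explicit infinite family, and each of its members wins by a linear margin.

\begin{thm} \label{thm:main}
For every integer $n \ge 1$ there are a constant $c_n > 0$ and a sequence
$\alpha_j \to \infty$ such that
$$
\lim_{j \to \infty} E_{(n+1)/n}(\alpha_j) = -\sqrt{\frac{n}{n+1}}
$$
and
$$
N_\beta(\alpha_j) \le N_{(n+1)/n}(\alpha_j) - c_n \alpha_j
\qquad \text{for all $j$ and all } \beta \notin \left\{ \frac{n+1}{n}, \frac{n}{n+1} \right\}.
$$
In particular, $(n+1)/n \in \Lambda \cap S$ for all $n \ge 1$, and
$\Lambda \cap S$ is infinite.
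\end{thm}

It is remarked in \cite{MS} that every squarefree $k$ occurs as the squarefree
part of $pq$ for some $p/q \in \Lambda \cap S$. This follows as well. For
$k > 1$, take $n = kY^2$, where $(X,Y)$ is any positive solution of Pell's
equation $X^2 - kY^2 = 1$. For $k = 1$, use Proposition \ref{prop:one}.

\subsection{Bad areas}
When $n$ is large, the winner in Theorem \ref{thm:main} barely exceeds the level
$-1$. The same areas therefore serve for the last result.

\begin{thm}[\cite{MS}] \label{thm:bad}
The best triangle of a given area satisfies
$$
\liminf_{\alpha \to \infty} \, \sup_{\beta > 0} E_\beta(\alpha) = -1.
$$
\end{thm}

\subsection{Open problems}
We do not settle the following two questions.
\begin{enumerate}
\item Marshall \& Steinerberger ask for a full description of $S$. Which
fractions $p/q$ with $|p - q| \ge 2$ belong to it?
\item Larson \cite{Larson} conjectures that there are also infinitely many limit
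shapes for the shifted lattices
$(\mathbb{Z}_{>0} + \sigma) \times (\mathbb{Z}_{>0} + \tau)$ with
$\sigma, \tau > -1/2$. Can the areas in \S \ref{sec:mainproof} be adapted to
that setting?
\end{enumerate}

\subsection{Organization and Notation}
The counting formula is derived in \S \ref{sec:tools} and applied to fixed slopes
in \S \ref{sec:fixed}. We bound averages of the sawtooth in \S \ref{sec:lemma}
and prove Theorems \ref{thm:main} and \ref{thm:bad} in \S \ref{sec:proofs}. The
proof of Theorem \ref{thm:main} consists of \S \ref{sec:tools}, \S
\ref{sec:lemma} and \S \ref{sec:mainproof} alone. We write
$\{w\} = w - \lfloor w \rfloor$. Constants in $\mathcal{O}(\cdot)$ are absolute
unless a subscript indicates otherwise.

\section{Some Elementary Tools} \label{sec:tools}
\subsection{The sawtooth}
Let
$$
s(w) = \frac12 - \{w\} \qquad \text{and} \qquad
A(t,h) = \frac12 \int_{-1}^{1} s(t + h\tau) \, d\tau \quad (h \ge 0).
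$$
Thus $A(t,h)$ is the mean of $s$ over $[t-h,t+h]$, and $A(t,0) = s(t)$. It has
period $1$ in $t$, and $|A| \le 1/2$. Since $s(-w) = -s(w)$ for
$w \notin \mathbb{Z}$,
\begin{equation} \label{eq:jump}
t \in \mathbb{Z} \quad \implies \quad A(t,0) = \frac12 \quad \text{and} \quad
A(t,h) = 0 \text{ for all } h > 0.
\end{equation}
We also need Hermite's identity: for coprime positive integers $p$ and $q$,
\begin{equation} \label{eq:hermite}
\sum_{i=0}^{q-1} s\left(w - \frac{ip}{q}\right) = \sum_{i=0}^{q-1} s\left(w + \frac{i}{q}\right) = s(qw).
\end{equation}
The first equality holds because $-ip$ runs through all residues modulo $q$. In
the second, both sides have period $1/q$ and equal $1/2 - qw$ on $[0,1/q)$.

\subsection{Counting by columns}
The $k$-th column of the triangle holds $\lfloor y - \beta k \rfloor$ points, for
$1 \le k \le x$. Without the floors, these heights form an arithmetic progression
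with sum
\begin{equation} \label{eq:progression}
\sum_{1 \le k \le x} (y - \beta k) = \frac{\alpha^2 - y + \beta \{x\}(1 - \{x\})}{2}.
\end{equation}
This already disposes of steep triangles (compare \cite{Larson, LL}). If
$x \ge 1$, then $\beta \le y$ and so $N_\beta(\alpha) \le \alpha^2/2 - 3y/8$. If
$x < 1$, then $N_\beta(\alpha) = 0$. Hence
\begin{equation} \label{eq:steep}
E_\beta(\alpha) \le -1 \qquad \text{for } \beta \ge 9 \text{ and } \alpha \ge 2.
\end{equation}
Keeping the floors gives the following formula, in which $h$ measures how far the
hypotenuse is tilted away from the slope $p/q$.

\begin{lemma}[Counting formula] \label{lem:count}
Let $\alpha, \beta > 0$, let $p$ and $q$ be any coprime positive integers, and
put $h = x|q\beta - p|/2$. Then
$$
E_\beta(\alpha) = -\frac{p+q}{2\sqrt{pq}} + \frac{A(\alpha\sqrt{pq},h)}{\sqrt{pq}}
+ \mathcal{O}\left( \frac{\beta + q + h}{\alpha} \right).
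$$
\end{lemma}

\begin{proof}
From $\lfloor w \rfloor = w - 1/2 + s(w)$ and \eqref{eq:progression} we get
\begin{equation} \label{eq:columns}
N_\beta(\alpha) = \frac{\alpha^2}{2} - \frac{x+y}{2} + \sum_{1 \le k \le x} s(y - \beta k) + \mathcal{O}(1 + \beta).
\end{equation}
We split the sum into residue classes modulo $q$. If $k \equiv i \pmod q$, then
$s(y - \beta k) = g_i(k)$, where
$$
g_i(z) = s\left( y - \Big(\beta - \frac{p}{q}\Big) z - \frac{ip}{q} \right).
$$
As $z$ runs over $[0,x]$, the argument of $s$ moves linearly through a distance
$2h/q$, so $g_i$ has total variation $\mathcal{O}(1 + h/q)$ there. The value
$g_i(k)$ differs from the mean of $g_i$ over $[k,k+q]$ by at most the variation
on that interval, and the two ends of $[0,x]$ contribute $\mathcal{O}(1)$.
Therefore
$$
\sum_{\substack{1 \le k \le x \\ k \equiv i \ (\mathrm{mod}\ q)}} g_i(k)
= \frac1q \int_0^x g_i(z) \, dz + \mathcal{O}\left(1 + \frac{h}{q}\right).
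$$
Sum over $i$. By \eqref{eq:hermite}, the integrands add up to
$s(qy - (q\beta - p)z)$, whose argument moves linearly from $qy$ to $px$. With
$c = (px + qy)/2$, these endpoints are $c \pm h$, and we obtain
\begin{equation} \label{eq:mean}
\sum_{1 \le k \le x} s(y - \beta k) = \frac{x}{q} A(c,h) + \mathcal{O}(q + h).
\end{equation}

It remains to express this through $t = \alpha\sqrt{pq}$. As $t$ is the geometric
mean of $px$ and $qy$, it lies between them, so $x = t/p + \mathcal{O}(h)$ and
$y = t/q + \mathcal{O}(h)$. Also $c^2 - t^2 = h^2$, so $0 \le c - t \le h^2/t$.
For $h > 0$ the function $A(\cdot,h)$ is Lipschitz with constant $1/(2h)$, whence
$|A(c,h) - A(t,h)| \le h/t$; for $h = 0$ this bound is trivial. Now
\eqref{eq:columns} and \eqref{eq:mean} give
$$
N_\beta(\alpha) = \frac{\alpha^2}{2} + \frac{t}{pq} \left( A(t,h) - \frac{p+q}{2} \right) + \mathcal{O}(\beta + q + h),
$$
which is the claim.
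\end{proof}

\subsection{Dirichlet's theorem}
The following standard consequence of the pigeonhole principle (see
\cite[Chapter XI]{HW}) will be used twice, first to choose $p/q$ and later to
choose $\alpha$.

\begin{theorem}[Dirichlet]
Given $\theta_1, \dots, \theta_\ell \in \mathbb{R}$ and an integer $Q \ge 1$,
there is an integer $m$ with $1 \le m \le Q^\ell$ such that each $m\theta_i$ is
at distance less than $1/Q$ from an integer.
\end{theorem}

\begin{corollary} \label{cor:uniform}
For all $\alpha, \beta \ge 1$ there are coprime integers $p \ge q \ge 1$ with
$|q\beta - p| < \alpha^{-1/2}$, and a number $h \ge 0$ that vanishes only if
$\beta = p/q$, such that
\begin{equation} \label{eq:uniform}
E_\beta(\alpha) = -\frac{p+q}{2\sqrt{pq}} + \frac{A(\alpha\sqrt{pq},h)}{\sqrt{pq}}
+ \mathcal{O}\left( \frac{\beta}{\sqrt{\alpha}} \right).
\end{equation}
\end{corollary}

\begin{proof}
Dirichlet's theorem with $\ell = 1$ and $Q = \lceil \sqrt{\alpha}\, \rceil$ gives
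integers $p$ and $1 \le q \le 2\sqrt{\alpha}$ with
$|q\beta - p| < \alpha^{-1/2}$. Removing a common factor preserves these bounds.
Since $p > q\beta - 1$, we have $p \ge q$. Since $x \le \alpha$, Lemma
\ref{lem:count} applies with $h \le \sqrt{\alpha}$.
\end{proof}

We will often use that the first term on the right of \eqref{eq:uniform} is at
most $-1$.

\section{Proof of Theorem \ref{thm:fixed}} \label{sec:fixed}
\subsection{Rational and irrational slopes}
For $\beta = p/q$ in lowest terms, Lemma \ref{lem:count} has $h = 0$ and reads
$$
E_{p/q}(\alpha) = \frac{1 - p - q - 2\{\alpha\sqrt{pq}\}}{2\sqrt{pq}} + \mathcal{O}_{p,q}\left(\frac{1}{\alpha}\right).
$$
This has no limit, and its upper limit is $(1 - p - q)/(2\sqrt{pq})$. If $\beta$
is irrational, we may assume $\beta > 1$. As $\alpha \to \infty$, the fractions
in Corollary \ref{cor:uniform} tend to $\beta$, which forces $q \to \infty$.
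Hence
\begin{equation} \label{eq:irrational}
\lim_{\alpha \to \infty} E_\beta(\alpha) = -\frac{\sqrt{\beta} + 1/\sqrt{\beta}}{2} < -1.
\end{equation}
This proves (a).

\subsection{The set $\Lambda$}
For (b) we argue as in \cite{MS}. The upper limit just found shows that, for
coprime $p$ and $q$,
$$
p/q \in \Lambda \iff |\sqrt{p} - \sqrt{q}| < 1.
$$
So $\Lambda$ contains every $(n+1)/n$ and is closed under taking reciprocals. Let
$p/q \in \Lambda$. If $q = 1$, then $p \le 3$, and if $q \ge 2$, then
$p/q < (1 + 1/\sqrt{2})^2 < 3$. Thus $\Lambda \subset [1/3,3]$.

Moreover, $|p - q| < \sqrt{p} + \sqrt{q} < 3\sqrt{q}$. For $0 < \varepsilon < 1$
it follows that only $\mathcal{O}(\varepsilon^{-3/4})$ elements of $\Lambda$ have
$q \le \varepsilon^{-1/2}$, and that all the others lie within
$3\varepsilon^{1/4}$ of $1$. Hence $1$ is the only accumulation point, and
$\mathcal{O}(\varepsilon^{-3/4})$ intervals of length $\varepsilon$ cover
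$\Lambda$. This proves (b).

For (c), take $\beta = (n+1)/n$ with $\beta, 1/\beta \notin \Gamma$ and apply
Theorem \ref{thm:main}, whose proof does not use this section. \qed

\section{A Lemma for the Proof of Theorem \ref{thm:main}} \label{sec:lemma}
A slope $p/q$ does badly when $\alpha\sqrt{pq}$ falls just short of an integer.
The next lemma bounds what can be achieved, with any tilt $h$, when it falls short
by $d$. It takes the place of the stability lemma in \cite[\S 5.3]{MS}.

\begin{lemma} \label{lem:window}
For all $d > 0$ and $h \ge 0$,
$$
A(-d,h) \le \max\left\{ d - \frac12, \ \frac{d(1-d)}{2} \right\}.
$$
\end{lemma}

\begin{proof}
Since $s(-w) = w + 1/2 - \lceil w \rceil$,
$$
A(-d,h) = d + \frac12 - \frac12 \int_0^1 \big( \lceil d + h\tau \rceil + \lceil d - h\tau \rceil \big) \, d\tau.
$$
The integrand is an integer no smaller than $2d$, so it is at least $2$ if
$d > 1/2$. If $h \le d$, it is again at least $2$ for $\tau < 1$, because both
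ceilings are positive. Thus
\begin{equation} \label{eq:linear}
A(-d,h) \le d - \frac12 \qquad \text{if } d > \frac12 \text{ or } h \le d.
\end{equation}

Now let $d \le 1/2$ and $h > d$. The integral of $s$ over $[d-h,h-d]$ vanishes by
oddness, and deleting this interval from $[-d-h,-d+h]$ leaves $[-h-d,-h+d]$.
Therefore
$$
h \, A(-d,h) = d \, A(-h,d),
$$
and it suffices to show that $A(-h,d) \le h(1-d)/2$. If $h \le 1 - d$, then
$h(1+d) \le 1$, and \eqref{eq:linear} with $d$ and $h$ exchanged gives
$$
A(-h,d) \le h - \frac12 \le \frac{h(1-d)}{2}.
$$
If $h > 1 - d$, we use that the fractional parts of an interval of length
$2d \le 1$ fill a subset of $[0,1)$ of measure $2d$, and so have mean at least
$d$. This gives
\[
A(-h,d) \le \frac12 - d \le \frac{(1-d)^2}{2} \le \frac{h(1-d)}{2}. \qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bad}} \label{sec:proofs}
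\subsection{A first example}
The isosceles triangle shows how the counting formula singles out an exact
maximizer in spite of its error term: by \eqref{eq:jump}, any tilt at all incurs
a loss of order $\alpha$.

\begin{proposition}[\cite{MS}] \label{prop:one}
The slope $1$ belongs to $\Lambda \cap S$.
\end{proposition}

\begin{proof}
Let $\alpha \to \infty$ through the integers, so that $E_1(\alpha) = -1/2$. By
symmetry and \eqref{eq:steep}, the only rivals are $1 < \beta \le 9$, and we
apply \eqref{eq:uniform} to them. If $p = q = 1$, then $h > 0$ and
$E_\beta(\alpha) = -1 + o(1)$ by \eqref{eq:jump}. Otherwise $pq \ge 2$ and
$E_\beta(\alpha) \le -1 + 1/(2\sqrt{2}) + o(1)$. Both bounds are uniform in
$\beta$ and eventually less than $-1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{sec:mainproof}
\begin{proof}
Fix $n \ge 1$ and put $\delta = 1/\sqrt{n(n+1)}$. Let $F$ be the finite set of
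coprime pairs $(p,q) \ne (n+1,n)$ with $p \ge q \ge 1$ and $\sqrt{pq} < n+1$.

\emph{The areas.} For each $j \ge 2$ there is an integer $m_j \ge j$ such that
$m_j \delta \sqrt{pq}$ is within $1/j$ of an integer for all $(p,q) \in F$: apply
Dirichlet's theorem with $Q = j^2$ and multiply the resulting integer by $j$. Set
$$
\alpha_j = (m_j - 1)\delta.
$$
Then $\alpha_j\sqrt{n(n+1)}$ is an integer, so Lemma \ref{lem:count} with $h = 0$
and \eqref{eq:jump} give
\begin{equation} \label{eq:winner}
\lim_{j \to \infty} E_{(n+1)/n}(\alpha_j) = -\frac{(2n+1)\delta}{2} + \frac{\delta}{2} = -n\delta = -\sqrt{\frac{n}{n+1}}.
\end{equation}
Because $2n + 1 > 2\sqrt{n(n+1)}$, we have
\begin{equation} \label{eq:threshold}
-1 + \frac{1}{2(n+1)} < -n\delta.
\end{equation}

\emph{The rivals.} By symmetry we need only consider slopes $\beta \ge 1$ other
than $(n+1)/n$. For $\beta \ge 9$ and large $j$, we have
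$E_\beta(\alpha_j) \le -1$ by \eqref{eq:steep}. For $1 \le \beta \le 9$, let $p$,
$q$, $h$ be given by Corollary \ref{cor:uniform} at $\alpha = \alpha_j$. There
are three cases, and in each of them $o(1)$ denotes a quantity that tends to $0$
as $j \to \infty$, uniformly in $\beta$.

\emph{Case 1: $\sqrt{pq} \ge n+1$.} Since $A \le 1/2$, we have
$E_\beta(\alpha_j) \le -1 + 1/(2(n+1)) + o(1)$.

\emph{Case 2: $(p,q) = (n+1,n)$.} Here $\alpha_j\sqrt{pq}$ is an integer and
$h > 0$, so $E_\beta(\alpha_j) \le -1 + o(1)$ by \eqref{eq:jump}.

\emph{Case 3: $(p,q) \in F$.} By the choice of $m_j$, we have
$\alpha_j\sqrt{pq} \equiv -d \pmod 1$ with $d = \delta\sqrt{pq} + o(1)$. In
particular $d > 0$ for large $j$. Inserting Lemma \ref{lem:window} into
\eqref{eq:uniform}, and using $\sqrt{pq} \ge 1$ in the second entry, we find
$$
E_\beta(\alpha_j) \le \max\left\{ \delta - \frac{p+q+1}{2\sqrt{pq}}, \ -1 + \frac{\delta(1-\delta)}{2} \right\} + o(1).
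$$
The second entry is less than $-n\delta$ by \eqref{eq:threshold}, because
$\delta < 1/n$ gives $\delta(1-\delta) < \delta/(1+\delta) < 1/(n+1)$. For the
first entry, note that $q \le n$, so that
$$
\frac{p + (q+1)}{2\sqrt{pq}} \ge \frac{\sqrt{p(q+1)}}{\sqrt{pq}} = \sqrt{1 + \frac1q} \ge \sqrt{1 + \frac1n} = (n+1)\delta.
$$
Equality throughout would require $p = q+1$ and $q = n$, and this pair is not in
$F$. So the first entry is also less than $-n\delta$.

Only finitely many constants have appeared as upper bounds, and each is less than
$-n\delta$. Hence there is $c_n > 0$ such that
$E_\beta(\alpha_j) \le -n\delta - 2c_n + o(1)$ for all rivals $\beta$ at once.
Comparing with \eqref{eq:winner} and discarding finitely many $j$ finishes the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bad}}
\begin{proof}
By Theorem \ref{thm:main}, the lower limit is at most $-\sqrt{n/(n+1)}$ for every
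$n$, and hence at most $-1$. By \eqref{eq:irrational}, applied to irrational
slopes arbitrarily close to $1$, it is at least $-1$.
\end{proof}

\end{document}
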